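\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ave}[1]{\langle #1 \rangle}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Large Deviations of Finite Percolation at a Multiple of the Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a random power-law network with $N$ nodes, exponent $2\le\tau<3$ and maximum degree of order $N^{1/\tau}$. Sarshar, Boykin and Roychowdhury predicted the typical size of the largest component after bond percolation at $\rho$ times the finite size threshold. This paper determines, to exponential order, the probability of every other size on the same scale. We prove a large deviation principle whose speed is of order $N^{1/\tau}$ rather than $N$. Its rate function is an explicit maximum over one real variable, and the predicted size is its only zero. The result holds for every $\rho>0$, for the configuration model and for the uniform simple graph, and both on average over the network and for a typical fixed network. It is a case of a theorem on general heavy-tailed degree sequences, which also covers vanishing percolation probabilities $q$ far above the threshold. There, for $2<\tau<3$, the giant component fails to form with probability of exponential order $\exp[-c_\tau Nq^{(\tau-1)/(3-\tau)}]$, and we find $c_\tau$ in closed form.
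\end{abstract}
\maketitle

\section{Introduction}

A random network with a heavy-tailed power-law (PL) degree distribution keeps a giant component under bond percolation with any fixed probability $q>0$. A network of finite size $N$ does have a threshold, $q_c=\ave{k}/(\ave{k^2}-\ave{k})$, which vanishes as $N$ grows. Sarshar, Boykin and Roychowdhury \cite{SBR} studied percolation at $q=\rho q_c$ and used generating functions to predict the size of the largest component. That component is held together by a small number of high degree nodes, so its typical size says little about how reliably it appears. In this paper we find the exponential order of the probability of each possible size, including the probability that no giant forms.

\subsection{Summary of the Results}

Take the network of \cite{SBR}, with exponent $2\le\tau<3$ and maximum degree $k_{max}\sim(N/\zeta(\tau))^{1/\tau}$, and fix $\rho>0$. Let ${\cal G}$ be the number of links in the largest component after percolation, and put
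\begin{equation}\label{eq:pl}
X=\frac{k_{max}\,{\cal G}}{\ave{k}N},\qquad M\sim\frac{k_{max}}{\rho(3-\tau)},\qquad \mu(dx)=\rho(3-\tau)x^{-\tau}dx\ \text{ on }(0,1].
\end{equation}
The prediction of \cite{SBR} is that $X$ is close to the largest root $z\ge0$ of
\begin{equation}\label{eq:z}
z=\int x(1-e^{-zx})\,\mu(dx),
\end{equation}
which is positive exactly when $\rho>1$. How likely is $X$ to be near some other value $s$? Does the answer change if the network is drawn once and only the percolation is repeated?

For $s>0$ and real $a$, let $m=\max\{1,\lceil a/s\rceil\}$ and define
\begin{align}
Z_{s,a}(x)&=m\,e^{-ax}(1-e^{-sx})+e^{-msx},\nonumber\\
\Phi_s(a)&=\frac{m(m-1)}{2}s^2-mas-\int\ln Z_{s,a}(x)\,\mu(dx),\qquad I(s)=\max_{a\in\mathbb R}\Phi_s(a).\label{eq:I}
\end{align}
At $s=0$, define
\begin{equation}\label{eq:I0}
\Phi_0(a)=\int[ax-\ln(1+ax)]\,\mu(dx)-\frac{a^2}{2},\qquad I(0)=\max_{a\ge0}\Phi_0(a).
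\end{equation}
We prove that $I$ is continuous, that it vanishes only at $z$, and that
\begin{equation}\label{eq:tails}
\Pr(X\le s)=e^{-M[I(s)+o(1)]}\quad(0<s<z),\qquad
\Pr(X\ge s)=e^{-M[I(s)+o(1)]}\quad(s>z).
\end{equation}
The same formulas hold for a typical fixed network. They hold whether or not multiple links are allowed, and also when nodes are counted instead of links.

The integer $m$ has a direct meaning. An optimal way to hold the largest component down to size $s<z$ is to form $m$ separate components of that size. As $s$ decreases from $z$ to $0$, $m$ runs through all positive integers. Letting $s\downarrow0$ after $N\to\infty$ in (Eqn.~\ref{eq:tails}) gives the rate $I(0)$ at which the giant fails to form.

These statements are cases of Theorem~\ref{thm}, which allows general heavy-tailed degrees. It also applies when $q/q_c\to\infty$ and $q\to0$. For $2<\tau<3$ the failure exponent is then
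\begin{equation}\label{eq:far}
MI(0)\sim\frac{3-\tau}{2(\tau-1)\zeta(\tau)}\left(\frac{\pi}{\sin\pi\tau}\right)^{\frac{2}{3-\tau}}N\left(\frac{q}{\zeta(\tau-1)}\right)^{\frac{\tau-1}{3-\tau}}.
\end{equation}
For simple graphs this last formula requires $q\gg N^{-(3-\tau)/2}$.

\subsection{Relation to Previous Work}

The exponent $1/(3-\tau)$ for the size of the giant was predicted by Cohen, ben-Avraham and Havlin \cite{CBH}, and \cite{SBR} added the dependence on $N$ and $\rho$. The typical behavior has since been studied rigorously. Janson \cite{Janson} treated fixed $q$. Van der Hofstad, Janson and Luczak \cite{HJL} proved a law of large numbers for barely supercritical configuration models. For $2<\tau<3$ and maximum degree of order $N^{1/(\tau-1)}$, Dhara, van der Hofstad and van Leeuwaarden \cite{DHL} found the critical window and the size of the giant just above it. Models with independent links are treated in \cite{DH,BDH}. In particular, \cite{BDH} shows that forbidding multiple links moves the threshold to order $N^{-(3-\tau)/2}$. A recent result for preferential attachment is \cite{MS}. These works give limits in probability or in distribution. We do not claim the typical value $z$ as new.

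Large deviations of component sizes are known for giants of linear size. O'Connell \cite{OC} found the rate function of the largest component of the Erd\H{o}s--R\'enyi graph; see also Puhalskii \cite{Puh}. The mechanism of several equal giants goes back to this work, and formally taking $\mu$ to be a point mass in (Eqn.~\ref{eq:I}) returns O'Connell's function. Andreis, K\"onig, Langhammer and Patterson \cite{AKLP} proved a large deviation principle for all components of an inhomogeneous random graph. Bhamidi, Budhiraja, Dupuis and Wu \cite{BBDW} proved one for the exploration of the configuration model, and stated a conjecture for the largest component of a regular graph. All of these principles have speed $N$ and average over the graph. The events studied here have zero cost at that speed.

To our knowledge, Theorem~\ref{thm} is the first large deviation principle for the sublinear giant of an infinite variance network. It also gives the rate of the \emph{largest} component explicitly in the presence of unequal degrees. The step that makes this possible is a rearrangement inequality (Lemma~\ref{lem:re}), which reduces an optimization over all ways of fragmenting the giant to one variable.

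We borrow three tools. Waking nodes by thresholds is Sellke's construction \cite{Sellke}. Reading components from a walk driven by exponential clocks follows Limic \cite{Limic}. Simple graphs are handled by the switching of McKay and Wormald \cite{MW}, used as in Gao and Ohapkin \cite{GO}.

\subsection{Applications}

The percolation search of \cite{search} forwards a query along each link of a peer-to-peer overlay with probability $\rho q_c$, and relies on the resulting giant component. The overlay stays fixed while each query uses fresh randomness, so the fixed network form of our result is the relevant one. It gives the exponential rate at which a percolation leaves the giant too small to be useful, or large enough to exceed a traffic budget.

Section~\ref{sec:calc} states and proves the general theorem. Section~\ref{sec:pl} applies it to PL networks, and Section~\ref{sec:conc} concludes. The estimates on the exploration process are proved in two appendices.

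\section{Calculation of the Cluster Size Distribution}\label{sec:calc}

\subsection{Modeling the Finite Network}

Let $d_1,\dots,d_N\ge1$ be degrees with even sum $\ell=\ave{k}N$. Give node $i$ a set of $d_i$ stubs, and pair all stubs uniformly at random. This is the configuration model. Conditioning on the absence of loops and multiple links gives the uniform simple graph with these degrees, which we assume to exist whenever we speak of it. We write $G$ for either network, and $\Pr_G$ for probability conditional on $G$. Each link is retained independently with probability $q=q(N)$, and ${\cal G}$ is the largest number of retained links in one component.

Choose a degree scale $K=K(N)$ and put
\begin{equation}\label{eq:scales}
x_i=\frac{d_i}{K},\qquad M=\frac{\ell}{qK^2},\qquad \mu_N=\frac1M\sum_{i=1}^N\delta_{x_i},\qquad X=\frac{K{\cal G}}{\ell}=\frac{{\cal G}}{qMK}.
\end{equation}
Writing $\wedge$ for a minimum, we impose the following conditions.
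\begin{itemize}
\item[(C1)] $q\to0$ and $M\to\infty$.
\item[(C2)] There is a measure $\mu$ on $(0,\infty)$ with $\int(x\wedge x^2)\,d\mu<\infty$ and $\int x\,d\mu=\infty$, such that $\int h\,d\mu_N\to\int h\,d\mu$ for every continuous $h$ bounded in absolute value by a multiple of $x\wedge x^2$.
\item[(C3)] For the simple graph only: $K^2=o(\ell)$ and $J=o(\ell)$, where $J$ is the sum of the $\max_id_i$ largest degrees.
\end{itemize}

\begin{theorem}\label{thm}
Assume (C1)--(C3), and define $z$ and $I$ by (Eqns.~\ref{eq:z}--\ref{eq:I0}). Then $I$ is finite and continuous on $[0,\infty)$, tends to infinity, and vanishes only at $z$. For every nonempty closed set $S$ and nonempty open set $O$ in $[0,\infty)$,
\begin{equation}\label{eq:ldp}
\frac1M\ln\Pr(X\in S)\le-\inf_SI+o(1),\qquad \frac1M\ln\Pr(X\in O)\ge-\inf_OI-o(1).
\end{equation}
Moreover, (Eqn.~\ref{eq:tails}) holds. Both (Eqn.~\ref{eq:tails}) and (Eqn.~\ref{eq:ldp}) remain true for $\Pr_G$, with error terms that tend to zero in probability. All of this also holds if ${\cal G}$ is replaced by the largest number of nodes in a component.
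\end{theorem}

We record what (C2) provides. First, $qK=\ell/(MK)=\int x\,d\mu_N\to\infty$. Hence $K\to\infty$ and $MK=o(\ell)$. Second,
\begin{equation}\label{eq:ui}
\lim_{\epsilon\to0}\limsup_{N\to\infty}\left[\int_{x<\epsilon}x^2\,d\mu_N+\int_{x>1/\epsilon}x\,d\mu_N\right]=0,
\end{equation}
and in particular $\max_ix_i=o(M)$. Third, for fixed $\epsilon>0$, the nodes with $x_i\ge\epsilon$ number $O(M)$ and have total degree $O(MK)$.

We call an event \emph{negligible} if, for every fixed $L$, its probability is at most $e^{-LM}$ for large $N$.

\subsection{Percolation as a Race of Clocks}

We reveal the network in steps, with step $n$ taking place at time $n/(MK)$. All nodes start asleep. A stub is \emph{active} if its node is awake and its partner has not been revealed. There are two kinds of step.
\begin{itemize}
\item If there is an active stub, we choose one by a fixed rule and reveal its partner. This is a \emph{link step}. The node of the chosen stub is the source, and the node of its partner is the target.
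\item Otherwise we make a \emph{ghost step}. Its target is node $j$ with probability $d_j/\ell$, drawn independently of everything else.
\end{itemize}
Each step tosses a fresh coin and is \emph{open} with probability $q$. An open step wakes its target if the target is asleep. The coin of a link step decides whether that link is retained. The process has the same law as if we had first percolated $G$, and then drawn the ghost targets and their coins independently.

We supply the coins as follows. Each node $j$ has its own sequence of independent coins, used in order by the steps with target $j$. Let the \emph{clocks} $\xi_j$ be independent exponential variables of rate $x_j$, independent of $G$. The first success in the sequence of node $j$ is placed at position
\begin{equation}\label{eq:R}
R_j=\lceil x_j\xi_j/\bar q\rceil,\qquad \bar q=-\ln(1-q),
\end{equation}
which has the required geometric law. Thus $j$ wakes the $R_j$-th time it is a target. Call its waking time $\sigma_j$, and define
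\[
W(t)=\frac1M\sum_jx_j\mathbf 1\{\sigma_j\le t\},\qquad F(t)=\frac1M\sum_jx_j\mathbf 1\{\xi_j\le t\}.
\]
We will replace $W$ by $F$, which is a sum of independent terms and does not depend on $G$.

For a bounded function $\phi$ with bounded support in $[0,\infty)$, put
\[
Z_\phi(x)=\int_0^\infty xe^{-x(t-\phi(t))}dt,\qquad \Lambda(\phi)=\int\ln Z_\phi\,d\mu,\qquad \Phi(\phi)=\int\phi\,dt-\Lambda(\phi).
\]
If $|\phi|\le c$ and $\phi$ vanishes after time $c$, then $|\ln Z_\phi|\le cx$ and $|Z_\phi-1|\le cx(e^{cx}-1)$. So $|\ln Z_\phi|$ is bounded by a multiple of $x\wedge x^2$, and (C2) gives
\begin{equation}\label{eq:mgf}
\Ex\exp\Big(M\int\phi\,dF\Big)=\prod_jZ_\phi(x_j)=e^{M[\Lambda(\phi)+o(1)]}.
\end{equation}
A clock of rate $x$ rings in $(t,t+r]$ with probability at most $1-e^{-rx}$. Since $Z_{r,-\theta}(x)=1+(1-e^{-rx})(e^{\theta x}-1)$ for $\theta>0$, Markov's inequality gives, uniformly in $t\ge0$,
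\begin{equation}\label{eq:chernoff}
\Pr\big(F(t+r)-F(t)\ge y\big)\le\exp\Big(-M\Big[\theta y-\int\ln Z_{r,-\theta}\,d\mu-o(1)\Big]\Big).
\end{equation}
By dominated convergence, the integral here tends to zero as $r\to0$ and is $o(r)$ as $r\to\infty$. Take $\theta$ large and then $r$ small, and use a union bound over a grid. For any $T,\delta,L$, this gives a $\gamma\in(0,\delta]$ such that, for large $N$,
\begin{equation}\label{eq:mod}
\Pr\Big(\sup_{t\le T}[F(t+\gamma)-F(t)]>\delta\Big)\le e^{-LM}.
\end{equation}

Let $MK\,B(t)$ be the number of link steps up to time $t$. Let $MK\,D(t)$ be the number of those whose target is awake at time $t$. Both $B$ and $D$ are nondecreasing. Counting the stubs of awake nodes shows that
\begin{equation}\label{eq:active}
\text{number of active stubs at time }t=MK\,[W(t)-B(t)-D(t)].
\end{equation}
The next two lemmas are proved in Appendix~\ref{ap:clock}.

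\begin{lemma}\label{lem:comp}
Fix $T,\delta>0$. The complement of the following event ${\cal E}$ is negligible:
\begin{itemize}
\item[(i)] $|W(t)-F(t)|\le\delta$ for all $t\le T$;
\item[(ii)] $D(T)\le\delta$;
\item[(iii)] every interval $(u,v]\subset[0,T]$ contains between $(v-u-\delta)qMK$ and $(v-u+\delta)qMK$ open steps;
\item[(iv)] up to time $T$, at most $\delta qMK$ open link steps have a target that was already awake.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:hor}
For all $s,L>0$ there is a $T$ with the following property. For large $N$, the probability that $X\ge s$ and the largest component has not been completely explored by time $T$ is at most $e^{-LM}$.
\end{lemma}

Call a time $n/(MK)$ \emph{idle} if no stub is active after step $n$. Time $0$ is idle. A \emph{period} is the interval between two consecutive idle times. It begins with a ghost step. If that step wakes a node, the remaining steps explore exactly the component of that node, and the open ones are its links. Otherwise the period ends at once.

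Put $f(t)=F(t)-t$. On ${\cal E}$, and for large $N$, we have three properties.
\begin{itemize}
\item[(P1)] If $v\le T$ is idle, then $f(v)\le f(u)+4\delta$ for all $u\le v$.
\item[(P2)] If $[u,v]$ is a period, then $f(t)\ge f(u)-4\delta$ for $u\le t\le v\wedge T$.
\item[(P3)] The component explored in a period $[u,v]$ has at least $(v\wedge T-u-2\delta)qMK$ links. If $v\le T$, it has at most $(v-u+\delta)qMK$ links.
\end{itemize}
For (P1), (Eqn.~\ref{eq:active}) gives $W(v)-W(u)\le B(v)-B(u)+D(v)\le v-u+2\delta$. For (P2), it gives $W(t)-W(u)\ge B(t)-B(u)\ge t-u-2\delta$. In both cases we then apply (i). Property (P3) follows from (iii).

\subsection{Solving for the Rate Function}

For $s>0$, call $[is,(i+1)s)$ the $i$-th \emph{block}. Let $\phi_{s,a}$ equal $is-a$ on the $i$-th block for $0\le i<m$, and let it vanish from time $ms$ on. The map $t\mapsto t-\phi_{s,a}(t)$ then moves each of the first $m$ blocks onto $[a,a+s)$. Hence $Z_{\phi_{s,a}}=Z_{s,a}$ and $\Phi(\phi_{s,a})=\Phi_s(a)$. Similarly, $\Phi_0(a)=\Phi(\phi_{0,a})$ with $\phi_{0,a}(t)=-\max\{a-t,0\}$. Dominated convergence shows that $\Phi_s(a)$ is jointly continuous on $(0,\infty)\times\mathbb R$ and on $[0,\infty)^2$.

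For $s>0$, the function
\[
e^{ax}Z_{s,a}(x)=m(1-e^{-sx})+e^{-(ms-a)x}
\]
is continuous and strictly increasing in $a$, including at the points where $m$ jumps. It is bounded away from zero in $x$, locally uniformly in $(s,a)$, and it is at least $1$ when $a\ge0$. Therefore
\begin{equation}\label{eq:g}
g(w)=\int\frac{x^2e^{-wx}}{Z_{s,a}(x)}\,\mu(dx)\quad(w>a),\qquad
\alpha_s(a)=\int_a^{a+s}g(w)\,dw=\int\frac{x(1-e^{-sx})}{e^{ax}Z_{s,a}(x)}\,\mu(dx)
\end{equation}
are finite, and $g$ is strictly decreasing.

\begin{lemma}\label{lem:shape}
For $s>0$, $\Phi_s$ has a unique maximizer $a(s)$, which is the root of $\alpha_s(a)=s$. It has the sign of $z-s$. The function $I$ is continuous on $[0,\infty)$, tends to infinity, and vanishes only at $z$.
\end{lemma}

\begin{proof}
Between the jumps of $m$ we have $\Phi_s'(a)=m[\alpha_s(a)-s]$. As $a$ increases, $\alpha_s(a)$ decreases continuously and strictly from $\int x\,d\mu=\infty$ to $0$. This identifies $a(s)$. Since $\alpha_s(a)$ is also continuous in $s$, both $a(s)$ and $I(s)$ are continuous for $s>0$.

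The ratio $\alpha_s(0)/s=\int x(1-e^{-sx})s^{-1}d\mu$ decreases strictly in $s$ from $\int x^2d\mu$ to $0$. So $z>0$ exactly when $\int x^2d\mu>1$, and $a(s)$ has the sign of $z-s$. As $\Phi_s(0)=0$, we have $I(s)>0$ unless $s=z$. Also $I(s)\ge\Phi_s(-1)=s-o(s)$ as $s\to\infty$.

It remains to consider $s=0$, where
\begin{equation}\label{eq:phi0}
\Phi_0'(a)=a\Big[\int\frac{x^2}{1+ax}\,d\mu-1\Big].
\end{equation}
If $z>0$, the bracket has a unique root $a(0)>0$, and $I(0)>0$. For fixed $a>0$, the integrand of $\alpha_s(a)/s$ is at most $x^2\wedge(x/a)$ and tends to $x^2/(1+ax)$ as $s\to0$. Hence $a(s)\to a(0)$ and $I(s)\to I(0)$.

If $z=0$, then $I(0)=0$. For $a<0$, Fatou's lemma gives $\liminf_{s\to0}\alpha_s(a)/s\ge\int x^2e^{-ax}d\mu$, which exceeds $1$ when $a$ is negative enough. So $a(s)$ stays bounded, and $0\le I(s)\le|a(s)|s\to0$.
\end{proof}

When $z>0$, the ratio $a(s)/s$ thus passes continuously from $0$ to $\infty$ as $s$ decreases from $z$ to $0$. This is why $m$ takes every positive integer value.

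The function $\phi_{s,a}$ is adapted to components that all have size exactly $s$. The next lemma shows that no other fragmentation is cheaper.

\begin{lemma}\label{lem:re}
Let $0<s<z$ and $a=a(s)$. Let $0=t_0<t_1<\dots<t_\nu$ have gaps at most $s$, with $t_\nu\ge a$. Then there is a function $\phi$ with $-(a+s)\le\phi\le0$ that is constant on each $[t_i,t_{i+1})$, vanishes from $t_\nu$ on, and satisfies $\Phi(\phi)\ge I(s)$.
\end{lemma}

\begin{proof}
Put $\psi(w)=\int_a^w[g(w')-1]\,dw'$ for $a\le w\le a+s$. This function is strictly concave. It vanishes at both endpoints, because $\alpha_s(a)=s$. Let $\bar\psi$ be its extension to the real line with period $s$.

Let $b$ be the first $t_i$ that is at least $a$, so that $a\le b<a+s$. We define $w(t)=t-\phi(t)$. For $t\ge b$, put $w(t)=t$. Each interval $[t_i,t_{i+1})$ before $b$ is translated by $w$ onto the subinterval of $[a,a+s]$ that has the same length and is a superlevel set of $\psi$. Since $t_i<a$, the translation is to the right, by at most $a+s$.

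A superlevel set maximizes the integral of $\psi$ among all subsets of $[a,a+s]$ of the same measure. Reducing $[t_i,t_{i+1})$ modulo $s$ produces one such subset. Therefore $\int_{t_i}^{t_{i+1}}\psi(w(t))\,dt\ge\int_{t_i}^{t_{i+1}}\bar\psi\,dt$. Summing, and using $\psi=\bar\psi$ on $[b,a+s]$, we obtain
\begin{equation}\label{eq:re}
\int_0^{a+s}\psi(w(t))\,dt\ge\int_0^{a+s}\bar\psi(t)\,dt=\int_0^{a+s}\psi(w^*(t))\,dt,
\end{equation}
where $w^*(t)=t-\phi_{s,a}(t)$. The equality holds because each of the first $m$ blocks contributes one full period, while $w^*(t)=t$ on $[ms,a+s]\subset[a,a+s]$.

Now use $\ln Z_\phi\le\ln Z_{s,a}+(Z_\phi-Z_{s,a})/Z_{s,a}$. The maps $w$ and $w^*$ agree after time $a+s$, so
\begin{align*}
\Phi(\phi)-\Phi_s(a)&\ge\int_0^{a+s}\Big[w^*(t)-w(t)-\int\frac{x\,(e^{-xw(t)}-e^{-xw^*(t)})}{Z_{s,a}(x)}\,\mu(dx)\Big]dt\\
&=\int_0^{a+s}[\psi(w(t))-\psi(w^*(t))]\,dt\ \ge\ 0 .
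\end{align*}
The exchange of integrals is justified because the inner integrand is at most $x(1-e^{-sx})$ in absolute value.
\end{proof}

\subsection{Upper Bounds on the Two Tails}

\emph{The lower tail.} Fix $0<s<s'<z$. Put $a=a(s')$ and $T=a+s'$, and take $L>I(s')$ and $0<\delta<(s'-s)/4$. Choose $\gamma$ as in (Eqn.~\ref{eq:mod}). Suppose that $X\le s$, that ${\cal E}$ holds, and that the event in (Eqn.~\ref{eq:mod}) does not occur.

By (P3), every idle time $v<a+\delta$ is followed by another within $s+3\delta$. Start from $v_0=0$, let $v_{i+1}$ be the last idle time not exceeding $v_i+s+3\delta$, and stop at the first $v_\nu\ge a+\delta$. Then $v_\nu\le T$ and $v_{i+2}>v_i+s$, so $\nu\le2T/s+1$.

Round each $v_i$ down to a multiple $t_i$ of $\gamma$, and discard repetitions. The gaps are now at most $s'$, the last point is at least $a$, and (P1) gives
\[
F(t_{i+1})-F(t_i)\le t_{i+1}-t_i+6\delta\qquad\text{for all }i.
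\]
The number of possible sequences $(t_i)$ does not depend on $N$. For each of them, take the function $\phi$ of Lemma~\ref{lem:re}, with $s'$ in place of $s$. Since $-T\le\phi\le0$, the last display implies
\[
\int\phi\,dF\ge\int\phi\,dt-c\delta,\qquad c=6T(2T/s+1).
\]
By (Eqn.~\ref{eq:mgf}) and Markov's inequality, this has probability at most $e^{-M[\Phi(\phi)-c\delta-o(1)]}$, and $\Phi(\phi)\ge I(s')$. Letting $\delta\to0$ and then $s'\to s$ proves
\begin{equation}\label{eq:low}
\limsup_{N\to\infty} M^{-1}\ln\Pr(X\le s)\le-I(s)\qquad(0<s<z).
\end{equation}
By continuity of $I$, the bound extends to $s=0$.

\emph{The upper tail.} Fix $s>z$, and choose $T$ from Lemma~\ref{lem:hor} with $L>I(s)$. Suppose that $X\ge s$, that ${\cal E}$ holds, and that the largest component is explored by time $T$. By (P3), its period $[u,v]$ has length at least $s-\delta$. By (P2), $F(u+s-\delta)-F(u)\ge s-5\delta$.

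Round $u$ down to a multiple $t$ of $\delta$. Then $F(t+s)-F(t)\ge s-5\delta$. Apply (Eqn.~\ref{eq:chernoff}) with $r=s$ and $\theta=-a(s)>0$ to each of the finitely many values of $t$. The exponent is $I(s)-5\theta\delta$, so letting $\delta\to0$ gives
\begin{equation}\label{eq:up}
\limsup_{N\to\infty} M^{-1}\ln\Pr(X\ge s)\le-I(s)\qquad(s>z).
\end{equation}

Let $S$ be closed. If $z\in S$, the upper bound in (Eqn.~\ref{eq:ldp}) is trivial. Otherwise it follows by applying (Eqns.~\ref{eq:low},~\ref{eq:up}) at the points of $S$ nearest to $z$ on each side. All these bounds pass to $\Pr_G$, since for any event ${\cal A}$ and any $\eta>0$,
\begin{equation}\label{eq:markov}
\Pr\big(\Pr_G({\cal A})>e^{\eta M}\,\Pr({\cal A})\big)\le e^{-\eta M}.
\end{equation}

\subsection{Attaining the Bounds in a Fixed Network}

Fix $s>0$ and $0<\eta<s/4$. Take $a$ slightly larger than $a(s)$, so that $\kappa=s-\alpha_s(a)>0$, and write $\phi=\phi_{s,a}$. Let $\mathbb Q$ be the law under which the clocks are independent and $\xi_j$ has density $x_je^{-x_j(t-\phi(t))}/Z_{s,a}(x_j)$.

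By (C2), the $\mathbb Q$-mean of $F(t)$ converges to the continuous function
\[
F^*(t)=\int_0^tg(t'-\phi(t'))\,dt'.
\]
The variance of $F(t)$ is at most $\max_jx_j/M$ times its mean, so it tends to zero. As $F$ is monotone, $F\to F^*$ in $\mathbb Q$-probability, uniformly on bounded intervals. The likelihood ratio is $d\Pr/d\mathbb Q=e^{-M\int\phi\,dF}\prod_jZ_{s,a}(x_j)$. Hence, for all $T,\delta>0$, the event ${\cal T}=\{\sup_{t\le T}|F-F^*|\le\delta\}$ satisfies
\begin{equation}\label{eq:tube}
\Pr({\cal T})\ge e^{-M[c(a)+o(1)]},\qquad c(a)=\int\phi\,dF^*-\Lambda(\phi)=\frac{\alpha_s(a)}{s}\int\phi\,dt-\Lambda(\phi).
\end{equation}
Note that $c(a)\to I(s)$ as $a\downarrow a(s)$, and that $c(a)$ does not depend on $T$ or $\delta$.

Put $f^*(t)=F^*(t)-t$. Because $g$ is strictly decreasing, $f^*$ is strictly concave on every block. Across each of the first $m$ blocks it falls by exactly $\kappa$. Across each later block it falls by at least $\kappa$, since that block starts at or after $ms\ge a$. We draw two conclusions.

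First, $f^*(t)+\kappa t/s$ is concave on every block and nonincreasing along the multiples of $s$. For any $u\ge0$, let $t$ be the first multiple of $s$ with $t\ge u+\eta$. Then
\begin{equation}\label{eq:drop}
t<u+s+\eta\qquad\text{and}\qquad f^*(t)\le f^*(u)-\kappa\eta/s .
\end{equation}
Second, for $a=a(s)$ the function $f^*$ vanishes at $0$ and $s$ and is positive in between. For $a$ close enough to $a(s)$ we therefore still have $f^*(s-\eta)>0$. By concavity, $f^*\ge\kappa'$ on $[\eta,s-\eta]$ for some $\kappa'>0$.

Now choose $T\ge(m+2)s$ from Lemma~\ref{lem:hor}, applied with $s/4$ and $L=c(a)+2$. Then choose $\delta$ with $6\delta<\min\{\kappa\eta/s,\kappa',\eta\}$. Let ${\cal B}$ be the union of ${\cal E}^c$ and the exceptional event of that lemma. On ${\cal T}\setminus{\cal B}$ the following holds.
\begin{itemize}
\item By (P1) with $u=0$, no time in $[\eta,s-\eta]$ is idle. By (P3), $X>s-3\eta>s/4$, so the largest component is explored by time $T$.
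\item By (P2) and (Eqn.~\ref{eq:drop}), no period inside $[0,T]$ is longer than $s+\eta$. By (P3), $X<s+2\eta$.
\end{itemize}
The event ${\cal T}$ depends only on the clocks, so $\Pr_G({\cal T})=\Pr({\cal T})$ for every $G$. By (Eqn.~\ref{eq:markov}), with probability tending to one we have $\Pr_G({\cal B})\le2e^{-(c(a)+1)M}$. For such $G$,
\[
\Pr_G(|X-s|<3\eta)\ge\Pr({\cal T})-\Pr_G({\cal B})\ge e^{-M[c(a)+o(1)]}.
\]
Letting $a\downarrow a(s)$ gives the lower bound in (Eqn.~\ref{eq:ldp}) for $\Pr_G$. The point $s=0$ is covered by continuity of $I$. Averaging over $G$ gives the bound for $\Pr$. Applying it to $[0,s)$ and $(s,\infty)$, and using (Eqns.~\ref{eq:low},~\ref{eq:up}) and continuity, gives (Eqn.~\ref{eq:tails}).

Finally, define $X'$ as $X$, but with the largest number of nodes in place of ${\cal G}$. Then $X'\le X+1/(qMK)$. By Lemma~\ref{lem:hor} and Lemma~\ref{lem:comp}(iv), the event $X'<X-\delta$ is negligible for every $\delta>0$. Since $I$ is continuous and tends to infinity, all the bounds pass to $X'$. This proves Theorem~\ref{thm}. \hfill$\square$

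The construction also justifies the meaning given to $m$. The function $f^*$ has the same shape on each of the first $m$ blocks. So (P1) with $u=is$ shows that $[is+\eta,(i+1)s-\eta]$ contains no idle time for $i<m$. These intervals lie in different periods, since none is longer than $s+\eta$. Thus the optimal rate is attained by configurations with $m$ distinct components of size close to $s$.

\section{Power-Law Networks}\label{sec:pl}

Let $p_k=Ak^{-\tau}$ for $1\le k\le k_{max}$, where $k_{max}\to\infty$ and so $A\to1/\zeta(\tau)$. We take any degree sequence bounded by $k_{max}$ in which the number of nodes of degree at least $k$ is $N\sum_{i\ge k}p_i+O(1)$, uniformly in $k$. By summation by parts, $\sum_ih(d_i)$ differs from $N\sum_kp_kh(k)$ by at most a constant times the total variation of $h$ on $[0,k_{max}]$, whenever $h(0)=0$.

\subsection{A Fixed Multiple of the Threshold}

Let $2\le\tau<3$, $q=\rho q_c$ and $K=k_{max}=o(N^{1/(\tau-1)})$. Then $\sum_id_i^2\sim ANK^{3-\tau}/(3-\tau)$, while $\ell=O(N\ln K)$. Hence $q\to0$ and
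\[
M\sim\frac{\sum_id_i^2}{\rho K^2}\sim\frac{ANK^{1-\tau}}{\rho(3-\tau)}\to\infty .
\]
The tails $\mu_N([x,1])$ converge to those of the measure $\mu$ in (Eqn.~\ref{eq:pl}). Also $\int x^2d\mu_N\to\rho=\int x^2d\mu$, so no mass is lost at zero. Since $\tau\ge2$, we have $\int x\,d\mu=\infty$, and (C2) holds. As $J\le K^2$, condition (C3) holds whenever $k_{max}^2=o(\ell)$.

The cutoff $k_{max}\sim(AN)^{1/\tau}$ of \cite{SBR} meets all these requirements. At $\tau=2$ this is because $\ell\sim AN\ln K$. For this cutoff $ANK^{1-\tau}\sim K$, which gives (Eqns.~\ref{eq:pl},~\ref{eq:tails}). Expanding the exponential in (Eqn.~\ref{eq:z}) recovers the series equation for $z$ in \cite{SBR}.

The failure rate follows from (Eqn.~\ref{eq:phi0}). For small $a$ we have $\Phi_0'(a)=a[\rho-1-a\int x^3d\mu+O(a^2)]$, and so
\begin{equation}
I(0)\sim\frac16\left(\frac{4-\tau}{3-\tau}\right)^2(\rho-1)^3\qquad(\rho\downarrow1).
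\end{equation}
At $\tau=2$ we have $\Phi_0'(a)=\rho\ln(1+a)-a$. For every $\rho>1$ this integrates to
\begin{equation}
I(0)=\frac{a^2}{2}-(\rho-1)a,\qquad\text{where }a>0\text{ solves }a=\rho\ln(1+a).
\end{equation}

About $q\ell/2$ links survive the percolation. For $\rho>1$, the fraction of them in the largest component is therefore asymptotic in probability to $2z/(qK)$. At $\tau=2$ this equals $(1+o(1))\,2z/(\rho\ln k_{max})$. It tends to zero slowly, whereas \cite{SBR} predicted a positive limit.

\subsection{Far Above the Threshold}

Let $2<\tau<3$ and $k_{max}=O(N^{1/(\tau-1)})$, and suppose that $q\to0$ and $q/q_c\to\infty$. Take $K=(\zeta(\tau-1)/q)^{1/(3-\tau)}$. Since $1/q_c=O(k_{max}^{3-\tau})$, we have $K=o(k_{max})$. Since $\ave{k}\to\zeta(\tau-1)/\zeta(\tau)$, we get $M\sim NK^{1-\tau}/\zeta(\tau)\to\infty$.

The tails of $\mu_N$ converge to those of $\mu(dx)=x^{-\tau}dx$ on $(0,\infty)$. The two integrals in (Eqn.~\ref{eq:ui}) are $O(\epsilon^{3-\tau}+\epsilon^{\tau-2})$, apart from a rounding error of order $k_{max}/(KM)=O(M^{1/(\tau-1)-1})=o(1)$. So (C2) holds. The degrees are uniformly integrable and $k_{max}=o(N)$, so $J=o(\ell)$. Thus (C3) reduces to $q\gg N^{-(3-\tau)/2}$.

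Here $z^{3-\tau}=\Gamma(3-\tau)/(\tau-2)$, and
\[
\int_0^\infty\frac{x^{2-\tau}}{1+ax}\,dx=\frac{\pi\,a^{\tau-3}}{\sin\pi\tau}.
\]
By (Eqn.~\ref{eq:phi0}), $a(0)^{3-\tau}=\pi/\sin\pi\tau$ and $I(0)=a(0)^2\,[1/(\tau-1)-1/2]$. This proves (Eqn.~\ref{eq:far}). For example, $I(0)=\pi^4/6$ at $\tau=5/2$.

\section{Concluding Remarks}\label{sec:conc}

We have determined the large deviations of the largest component for percolation with vanishing probability on heavy-tailed networks. The degrees enter the rate function only through the measure $\mu$. The rate is the same with or without multiple links, and whether or not one averages over the network.

\subsection{High Degree Nodes and the Cost of a Deviation}

The giant has of order $qKM$ nodes, but a deviation costs only of order $M$, the number of nodes whose degree is comparable to $K$. For the network of \cite{SBR} with $\tau>2$, these two orders are $N^{1-1/\tau}$ and $N^{1/\tau}$. The low degree nodes supply almost all of the size, while the high degree nodes decide the probability.

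\subsection{Regimes Not Covered}

Theorem~\ref{thm} concerns sizes of order $\ell/K$. It does not resolve the smaller sizes that are typical when $\rho\le1$. It also excludes simple graphs with $K$ of order $\sqrt\ell$ or larger. There the links between the relevant high degree nodes saturate, as in \cite{BDH}, and we expect a different rate function.

\appendix

\section{Verifying the Clock Approximation}\label{ap:clock}

We use Freedman's inequality \cite{Freedman} in the following form. Suppose a martingale starts at zero, has increments bounded by $2$ in absolute value, and has conditional variances summing to at most $v$. Then its maximum reaches $y>0$ with probability at most $\exp[-y^2/(2v+4y)]$.

Fix $T,\epsilon>0$. Call node $j$ \emph{light} if $x_j<\epsilon$, and let $H=\{j:\epsilon\le x_j\le1/\epsilon\}$. Let $p_j(n)$ be the probability that step $n$ has target $j$, given the earlier steps. Uniformly over $n\le TMK$ and over all histories,
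\begin{align}
p_j(n)&\le(1+o(1))\,d_j/\ell&&\text{for all }j,\label{eq:pu}\\
p_j(n)&\ge(1-o(1))\,(d_j-h)/\ell&&\text{if $j\in H$ is asleep and has been a target $h$ times.}\label{eq:plow}
\end{align}
In the simple graph, (Eqn.~\ref{eq:plow}) is not asserted at link steps whose source has degree above $\sqrt\ell$ or already has a revealed link to $j$. For ghost steps and for the configuration model, both bounds are immediate from $MK=o(\ell)$. The simple graph is treated in Appendix~\ref{ap:simple}.

\subsection{Proof of Lemma~\ref{lem:comp}}

\emph{Nodes outside $H$.} Put $\beta=\int_{x<\epsilon}x^2d\mu_N$. Let $Y_n=x_j$ if step $n$ is open and has a light target $j$, and let $Y_n=0$ otherwise. Use (Eqn.~\ref{eq:pu}) and the bound $e^y-1\le2y$ on $[0,1]$. The conditional mean of $e^{Y_n/\epsilon}$ is at most
\[
1+q\sum_{j\text{ light}}\frac{2d_j}{\ell}\cdot\frac{2x_j}{\epsilon}=1+\frac{4\beta}{\epsilon K}.
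\]
So the light nodes contribute more than $\delta$ to $W(T)$ with probability at most $\exp[-M(\delta-4T\beta)/\epsilon]$. The same bound holds for $F(T)$, by independence and $\Pr(\xi_j\le T)\le Tx_j$. The nodes with $x_j>1/\epsilon$ contribute at most $\int_{x>1/\epsilon}x\,d\mu_N$ to either sum.

By (Eqn.~\ref{eq:ui}), given $\delta$ and $L$ we can therefore choose $\epsilon$ with the following property. Outside an event of probability $e^{-LM}$, the nodes not in $H$ contribute at most $\delta$ to each of $W(T)$ and $F(T)$.

\emph{Nodes in $H$.} We show that, for fixed $\epsilon$ and every $\delta'>0$, the event
\begin{equation}\label{eq:L1}
\sum_{j\in H}|\sigma_j\wedge T-\xi_j\wedge T|>\delta'M
\end{equation}
is negligible. Let $n_j$ be the number of steps up to time $\sigma_j\wedge T$. Let $h_j$ be the number of those steps with target $j$, and put $\pi_j=\sum_{n\le n_j}p_j(n)$.

For any choice of signs, $\sum_{j\in H}\pm(h_j-\pi_j)$ is the final value of a martingale with increments bounded by $2$. By (Eqn.~\ref{eq:pu}), its conditional variances sum to $O((MK)^2/\ell)=O(M/q)$. For fixed $\delta''>0$, it therefore exceeds $\delta''M/q$ with probability at most $e^{-cM/q}$, for some $c>0$. There are $2^{|H|}=e^{O(M)}$ choices of signs, and $q\to0$. Thus, outside a negligible event,
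\begin{equation}\label{eq:hp}
\sum_{j\in H}q\,|h_j-\pi_j|\le\delta''M .
\end{equation}

Next we estimate $\pi_j$. In the simple graph, sources of degree above $\sqrt\ell$ account for $o(MK)$ steps, by (Eqn.~\ref{eq:ui}) and $\sqrt\ell/K\to\infty$. At most $h_j\sqrt\ell$ further steps are excluded from (Eqn.~\ref{eq:plow}), since each of the at most $h_j$ revealed neighbors of $j$ with degree up to $\sqrt\ell$ is the source of at most $\sqrt\ell$ steps. Hence
\[
(1-o(1))\Big[\big(n_j-o(MK)-h_j\sqrt\ell\,\big)\frac{d_j}{\ell}-\frac{n_jh_j}{\ell}\Big]\le\pi_j\le(1+o(1))\frac{n_jd_j}{\ell},
\]
where the term $h_j\sqrt\ell$ is absent for the configuration model. We have $qd_j/\ell=x_j/(MK)$ and $n_j=o(\ell)$, and in the simple graph $d_j=o(\sqrt\ell)$. So, uniformly in $j\in H$,
\[
|q\pi_j-x_j(\sigma_j\wedge T)|\le o(1)\,(1+qh_j).
\]
Since $\sum_Hq\pi_j=O(M)$, (Eqn.~\ref{eq:hp}) implies $\sum_Hqh_j=O(M)$. Using $\bar q/q\to1$, we conclude that, for large $N$,
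\begin{equation}\label{eq:haz}
\sum_{j\in H}|\bar qh_j/x_j-\sigma_j\wedge T|\le2\delta''M/\epsilon .
\end{equation}

Now use (Eqn.~\ref{eq:R}). If $\sigma_j\le T$, then $h_j=R_j$, so $|\xi_j-\bar qh_j/x_j|\le\bar q/\epsilon$. If $\sigma_j>T$, then $h_j<R_j$, so $\xi_j>\bar qh_j/x_j$. In both cases
\[
|\sigma_j\wedge T-\xi_j\wedge T|\le|\bar qh_j/x_j-\sigma_j\wedge T|+\bar q/\epsilon .
\]
Taking $\delta''$ small in (Eqn.~\ref{eq:haz}) shows that the event in (Eqn.~\ref{eq:L1}) is negligible.

\emph{Part (i).} Fix $L$, assume $\delta\le1$, and apply the preceding estimates with $T+2$ in place of $T$. Choose $\gamma$ from (Eqn.~\ref{eq:mod}) with tolerance $\delta/4$. Choose $\epsilon$ so that the nodes outside $H$ contribute at most $\delta/4$. Take $\delta'=\gamma\epsilon\delta/4$ in (Eqn.~\ref{eq:L1}). The nodes of $H$ whose two truncated times differ by more than $\gamma$ then have $\sum x_j\le\delta M/4$. Hence, for $t\le T$,
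\[
F(t-\gamma)-\delta/2\le W(t)\le F(t+\gamma)+\delta/2,
\]
where $F=0$ at negative times. This gives (i) outside an event of probability $O(e^{-LM})$, and $L$ is arbitrary.

\emph{Part (ii).} With $\epsilon$ as above, the link steps whose target is light and awake by time $T$ number at most $\delta MK/4$, since each uses a different stub of such a node. By (Eqn.~\ref{eq:pu}), a step has a target that is not light with conditional probability $O(MK/\ell)=o(1)$. By Freedman's inequality, more than $\delta MK/2$ such steps occur with probability at most $e^{-cMK}$. This is negligible.

\emph{Parts (iii) and (iv).} The coins of successive steps are independent. By Freedman's inequality, (iii) fails with probability at most $2e^{-cqKM}$, which is negligible because $qK\to\infty$. By (ii) with $\delta/2$ in place of $\delta$, at most $\delta MK/2$ link steps up to time $T$ have a target that was already awake. Among the first $\delta MK/2$ such steps, more than $\delta qMK$ are open with probability at most $e^{-cqKM}$. This proves (iv). \hfill$\square$

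\subsection{Proof of Lemma~\ref{lem:hor}}

The whole exploration has $\ell/2$ link steps. Cut them into consecutive groups of $b=\lceil sMK/8\rceil$ steps. There are $O(qK)$ groups. The probability that some group has more than $2qb$ open steps is $O(qK)\,e^{-qb/6}$, which is negligible.

A component of total degree at most $b$ is explored within two consecutive groups, so outside that event it has at most $4qb<sqMK$ links. Thus $X\ge s$ forces the largest component to have total degree above $sMK/8$.

Condition on a percolated network in which the largest component has such a total degree, breaking ties by a fixed rule. The probability that none of the first $\lceil TMK/4\rceil$ ghost steps is open with its target in this component is at most
\[
\exp\Big(-q\,\frac{sMK}{8\ell}\cdot\frac{TMK}{4}\Big)=e^{-sTM/32}.
\]
Next, apply Lemma~\ref{lem:comp}(i) and (Eqn.~\ref{eq:chernoff}) with $\theta=1$ and $r=T$. For large fixed $T$, they give $\Pr(W(T)>T/2)\le e^{-TM/4}$ for large $N$.

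If $W(T)\le T/2$, then $B(T)\le T/2$, so more than $\lceil TMK/4\rceil$ ghost steps occur by time $T$. A component woken by a ghost step is finished before the next ghost step. Taking $T$ large proves the lemma. \hfill$\square$

\section{Case of the Simple Graph}\label{ap:simple}

Given the earlier steps, the pairing is uniform on the set ${\cal P}$ of simple pairings that contain the $O(MK)$ revealed pairs. Let $b$ and $c$ be unrevealed stubs at distinct nodes $i$ and $j$. Let ${\cal P}_{bc}$ be the set of pairings in ${\cal P}$ that contain the pair $bc$.

A \emph{switch} starts from a pairing in ${\cal P}_{bc}$ and chooses two further unrevealed pairs, ordered as $(b',y)$ and $(c',y')$. It replaces $bc,\ b'y,\ c'y'$ by $bb',\ cc',\ yy'$, and it is allowed if the result is simple.

In a simple graph, the neighbors of any node carry at most $J$ stubs. A choice is certainly allowed if the six stubs lie at distinct nodes and none of the three new links is already present. This excludes $O(\ell(J+MK))=o(\ell^2)$ choices. So each pairing in ${\cal P}_{bc}$ admits between $(1-o(1))\ell^2$ and $\ell^2$ switches.

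Conversely, take a pairing in ${\cal P}\setminus{\cal P}_{bc}$. It determines $b'$ and $c'$, so a switch leading to it is specified by the ordered pair $(y,y')$. There are at most $\ell$ choices. Suppose that $i$ and $j$ are not adjacent in this pairing. Then every unrevealed pair is a valid choice, provided it avoids $i$, $j$, the nodes of $b'$ and $c'$, and the neighbors of those last two nodes. This leaves $(1-o(1))\ell$ choices.

Counting switches in both directions gives, conditionally on the earlier steps,
\begin{equation}\label{eq:switch}
\frac{1-o(1)}{\ell}\,\Pr(i\text{ and }j\text{ are not adjacent})\le\frac{|{\cal P}_{bc}|}{|{\cal P}|}\le\frac{1+o(1)}{\ell}.
\end{equation}
Let $b$ be the chosen active stub. Summing the upper bound over the stubs of $j$ gives (Eqn.~\ref{eq:pu}).

Now suppose that $d_i\le\sqrt\ell$, that $j\in H$, and that no link between $i$ and $j$ has been revealed. Summing the upper bound over the stubs of both nodes shows that they are adjacent with probability at most $2d_id_j/\ell\le2K/(\epsilon\sqrt\ell)=o(1)$. A sleeping node that has been a target $h$ times has at least $d_j-h$ unrevealed stubs. The lower bound in (Eqn.~\ref{eq:switch}) therefore gives (Eqn.~\ref{eq:plow}). \hfill$\square$

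\end{document}
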